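\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{{\mathcal P}}
\numberwithin{equation}{section}

\begin{document}
\title[An elementary proof of oscillatory blow-up]
{An elementary proof of oscillatory blow-up for supercritical semilinear heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quittner and Souplet recently proved that, for every Sobolev supercritical power, the semilinear
heat equation has positive blow-up solutions whose sup norm oscillates with arbitrarily large amplitude.
We give a short, self-contained proof. It consists of one shooting argument for an ordinary
differential equation and three explicit supersolutions, and it requires neither heat kernel estimates
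nor any result on continuation after blow-up. It also identifies the sequences that can serve as the lower
levels of the oscillations.
\end{abstract}

\maketitle

\section{Introduction}
Let $n\ge3$ and $p>1$. This note deals with the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
u_t-\Delta u=u^p,&x\in\R^n,\ t>0,\\
u(x,0)=u_0(x),&x\in\R^n,
\end{cases}
\end{equation}
where $0\le u_0\in L^\infty(\R^n)$. We write $u(t)=u(\cdot,t)$ and
$$U(t):=\|u(t)\|_\infty,\qquad \beta:=\frac1{p-1},\qquad p_S:=\frac{n+2}{n-2}.$$
The existence time of the maximal solution is denoted by $T(u_0)$.
If it is finite, then $U(t)\to\infty$ as $t\to T(u_0)$.

\section{Oscillation of the sup norm}
\subsection{Main results}
Quittner and Souplet \cite{QS26} asked whether $U$ has to be nondecreasing near a finite blow-up time.
They showed that it does if $p<p_S$, and that it need not if $p>p_S$.
Our purpose is to give a simpler proof of the latter result, in the following form.

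\begin{theorem}\label{thm}
Let $n\ge3$ and $p>p_S$. Let $\{N_k\}$ be an increasing sequence of positive numbers such that
\begin{equation}\label{sumN}
\sum_{k\ge1}N_k^{1-p}<\infty
\end{equation}
(for instance $N_k=2^k$). Then, for every sequence $\{M_k\}$ with $M_k>N_k$, one can find
$0\le u_0\in L^\infty(\R^n)$ with $T:=T(u_0)<\infty$, and times $0<t_1<t_2<\dots$ converging to $T$, such that
\begin{equation}\label{osc}
U(t_{2k})<N_k<M_k<U(t_{2k-1})<M_k+1,\qquad k\ge1.
\end{equation}
Moreover, $T$ and the times $t_{2k}$ can be taken independent of $\{M_k\}$.
\end{theorem}

This contains \cite[Theorem~2.1]{QS26}, where \eqref{osc} is obtained for some sequence $N_k\nearrow\infty$
and all increasing sequences $M_k>N_k$. Condition \eqref{sumN} is optimal, see Remark~\ref{remSharp}.
We also recover the type~II blow-up solutions of \cite[Corollary~2.1]{QS26}.

\begin{corollary}\label{cor}
Let $n\ge3$, $p>p_S$, and let $\phi:(0,\infty)\to(0,\infty)$ be increasing. Then \eqref{eq} has a solution with
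finite blow-up time $T$ such that $U(t)\ge\phi\big((T-t)^{-\beta}\big)$ along a sequence of times increasing to $T$.
\end{corollary}

\subsection{Discussion and remarks}

\begin{remark}\label{remComp}
{\bf (Comparison with the original proof)}
We keep the basic idea of \cite{QS26}: solutions which peak at successive times are placed far from each other.
The two halves of the argument are, however, carried out differently.

\smallskip
(i) Most of the proof in \cite{QS26} serves to control the interaction of the peaks, all of which are treated simultaneously.
Space is cut into slabs, a trapping region is defined by a piecewise linear function, and the contribution
of each slab to the Duhamel integral is estimated by means of the heat kernel.
Here the peaks are added one at a time, and those already in place are regarded as a single solution.
Thus only two solutions ever interact. Their sum, plus a small function of $t$, is a supersolution, and no rate of
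spatial decay is needed.

\smallskip
(ii) The individual peaks in \cite{QS26} come from two results on incomplete blow-up:
the self-similar peaking solutions of Galaktionov and V\'azquez \cite{GV} if $p$ is below the Lepin exponent, and the
theory of threshold solutions of Matano and Merle \cite{MM} otherwise.
We use neither. One backward self-similar profile, which we construct, is enough, and there is no distinction of cases. \qed
\end{remark}

\begin{remark}\label{remCredit}
{\bf (Origin of the tools)}
The reduction to a lower dimension appears in \cite[Remark~4.1(ii)]{QS26}, where it is used to produce type~I examples.
Nonconstant backward self-similar profiles were found by shooting methods in \cite{Tr,Le,BQ}; see also \cite{IS}.
Their use for continuation after blow-up goes back to \cite{GV}. Accordingly, the conclusion of Step~2 below
is known, and we give a short proof so that nothing has to be imported.
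The concave truncation in Step~3 is a device of Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR}
(see also \cite{Ma}), and the other two supersolutions are of classical type.
For global solutions, successive peaks with prescribed positions and heights were obtained earlier by
Pol\'a\v cik and Yanagida \cite{PY}. \qed
\end{remark}

\begin{remark}\label{remSharp}
{\bf (Necessity of \eqref{sumN})}
Let $\{N_k\}$ be positive and increasing, and suppose that \eqref{osc} holds with $M_k=2N_k$ and $t_k\nearrow T<\infty$.
Comparison with $y'=y^p$ gives
$$(p-1)(t_{2k+1}-t_{2k})\ge U^{1-p}(t_{2k})-U^{1-p}(t_{2k+1})\ge(1-2^{1-p})N_k^{1-p},$$
and \eqref{sumN} follows by summation. \qed
\end{remark}

\subsection{Sketch of proof of Theorem~\ref{thm}}
The argument has three parts.

\smallskip
$\bullet$ After lowering the dimension if necessary, we find a backward self-similar solution which, at its blow-up time $\tau$,
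lies strictly below the singular steady state (Steps 1 and~2).

\smallskip
$\bullet$ A truncation of this solution is a bounded supersolution for $t<\tau$, and an explicit formula extends it to $t\ge\tau$.
This yields global solutions which are as large as we wish near $t=\tau$, but are bounded by $K|t-\tau|^{-\beta}$
with a fixed constant $K$ (Step~3).

\smallskip
$\bullet$ The maximum of two distant solutions is uniformly close to a solution (Step~4).
By induction, we combine peaks whose times $\tau_k$ increase to a finite limit (Step~5).

\section{Proof of Theorem~\ref{thm}}\label{SecProof}

Set $\cP Z:=Z_t-\Delta Z-Z^p$, and let $X$ be the set of nonnegative continuous functions on $\R^n$
which tend to $0$ at infinity, with the sup norm. All solutions are nonnegative.
About problem \eqref{eq} we use only the following standard facts (see, e.g., \cite{QSbook}).

\begin{itemize}
\item[(a)] For $S<T(u_0)$, $u$ is the unique bounded solution on $\R^n\times[0,S]$ of
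\begin{equation}\label{mild}
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}u^p(s)\,ds,
\end{equation}
and for $S\ge T(u_0)$ there is none. It is classical for $t>0$, and $U$ is continuous on $(0,T(u_0))$.
\item[(b)] The solution is nondecreasing with respect to $u_0$ and, for $S<T(u_0)$, it depends continuously
in $L^\infty(\R^n\times(0,S))$ on $u_0\in L^\infty(\R^n)$. If $u_0\in X$, then $u\in C([0,T(u_0)),X)$.
\item[(c)] Let $S<\infty$ and let $Z\ge0$ be bounded and continuous on $\R^n\times[0,S)$, and of class $C^{2,1}$ for $t>0$.
If $\cP Z\ge0$ and $u_0\le Z(0)$, then $T(u_0)>S$ and $u\le Z$ on $\R^n\times[0,S)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm}]
{\bf Step 1.} {\it Reduction of the dimension.}
The assumption $p>p_S$ means that $n>2+4\beta$. Let $n'$ be the least integer greater than $2+4\beta$, so that $3\le n'\le n$.
A solution in $\R^{n'}$ is also a solution in $\R^n$, independent of the last $n-n'$ variables, with the same sup norm.
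We may therefore assume $n=n'$, that is,
\begin{equation}\label{sigma}
\sigma:=n-2-4\beta\in(0,1].
\end{equation}
We also set $\gamma:=2\beta(n-2-2\beta)=2\beta(2\beta+\sigma)>0$.

\medskip
{\bf Step 2.} {\it A self-similar profile.}
For $b\in[0,p-1]$, let $h=h_b$ solve
\begin{equation}\label{odeh}
h''+\frac{n-1}rh'-b\Big(\frac r2h'+\beta h\Big)+|h|^{p-1}h=0,\qquad h(0)=1,\quad h'(0)=0.
\end{equation}
We claim that, for some $b>0$,
\begin{equation}\label{profile}
h>0\ \hbox{ on }[0,\infty),\qquad \ell:=\lim_{r\to\infty}r^{2\beta}h(r)\ \hbox{ exists},\qquad \ell^{p-1}<\gamma.
\end{equation}

The function $v(s)=v_b(s):=r^{2\beta}h(r)$, where $r=e^s$, satisfies
\begin{equation}\label{odev}
v''=\Big(\frac b2e^{2s}-\sigma\Big)v'+\big(\gamma-|v|^{p-1}\big)v,
\end{equation}
and for $E:=\frac12v'^2-\frac\gamma2v^2+\frac1{p+1}|v|^{p+1}$ we have
\begin{equation}\label{energy}
E'=\Big(\frac b2e^{2s}-\sigma\Big)v'^2,\qquad E(-\infty)=0.
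\end{equation}
As $v'^2\le2E+C$, Gronwall's lemma shows that $v$ exists on all of $\R$.
The map $b\mapsto h_b$ is continuous into $C^1_{loc}([0,\infty))$, hence $b\mapsto v_b$ is continuous into $C^2_{loc}(\R)$.
Since $v'=r^{2\beta}(2\beta h+rh')$, there is also an $s_0$, independent of $b$, such that $v,v'>0$ on $(-\infty,s_0]$.
In particular $v$ is not constant, so that uniqueness for \eqref{odev} gives
\begin{equation}\label{simple}
v''=\big(\gamma-|v|^{p-1}\big)v\ne0\quad\hbox{at every zero of }v'.
\end{equation}

Let $A$ be the set of $b\in[0,p-1]$ such that $v'$ has at least two zeros and $v(s_2)>0$, where
$s_1=s_1(b)<s_2=s_2(b)$ are the first two. By \eqref{simple}, $A$ is relatively open.
Since $h_{p-1}\equiv1$, we have $p-1\notin A$.

On the other hand, $0\in A$. Indeed, for $b=0$, \eqref{energy} shows that $E$ is decreasing and negative.
Hence $v$ stays positive, $(v,v')$ is bounded, and $(v,v')\to(\gamma^\beta,0)$ as $s\to\infty$ by LaSalle's invariance principle.
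The characteristic polynomial at this equilibrium is $\lambda^2+\sigma\lambda+(p-1)\gamma$. Its discriminant
$\sigma^2-8(2\beta+\sigma)$ is negative by \eqref{sigma}. The equilibrium is thus a focus, and $v'$ has infinitely many zeros.

Next we show that
\begin{equation}\label{s1}
be^{2s_1(b)}\le p(p+1)\gamma/2,\qquad b\in A.
\end{equation}
At $s_2$ the function $v$ has a positive local minimum. So $v^{p-1}(s_2)<\gamma$ by \eqref{simple}, and $E(s_2)<0$.
By \eqref{energy}, $E'$ can change sign only from negative to positive. Therefore $E\le0$ on $(-\infty,s_2]$,
which implies $v^{p-1}\le(p+1)\gamma/2$ there.
Let $s\in(s_1,s_2)$ be a point where $v'$ attains its negative minimum over $[s_1,s_2]$.
Then $v''(s)=0$, and differentiating \eqref{odev} we get
$$0\le v'''(s)=\big(be^{2s}+\gamma-pv^{p-1}(s)\big)v'(s).$$
Thus $be^{2s}\le pv^{p-1}(s)$, and \eqref{s1} follows.

Now fix $b:=\min\big([0,p-1]\setminus A\big)>0$ and $v=v_b$. By \eqref{s1} and $s_1>s_0$, there are $b_j\in A$ with $b_j\to b$ and
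$$s_1(b_j)\to\bar s_1\in\R,\qquad s_2(b_j)\to\bar s_2\in[\bar s_1,\infty].$$
We have $v'(\bar s_1)=0$. Also $\bar s_2>\bar s_1$, since otherwise Rolle's theorem would give $v''(\bar s_1)=0$.
Moreover,
$$v>0\ \hbox{ on }(-\infty,\bar s_2),\qquad v'>0\ \hbox{ on }(-\infty,\bar s_1),\qquad v'<0\ \hbox{ on }(\bar s_1,\bar s_2):$$
the weak inequalities follow by passing to the limit, and \eqref{simple} makes them strict.
If $\bar s_2$ were finite, we would have $v'(\bar s_2)=0$, hence $v(\bar s_2)>0$ by \eqref{simple}, and $b$ would belong to $A$.
So $\bar s_2=\infty$, and $v$ decreases on $(\bar s_1,\infty)$ to a limit $\ell\ge0$.
If $\ell^{p-1}\ge\gamma$, then \eqref{odev} gives $v''<0$ for all large $s$, which is impossible for a positive decreasing function.
This proves \eqref{profile}.

\medskip
{\bf Step 3.} {\it Solutions with one peak.}
We claim that there is a constant $K=K(n,p)>0$ with the following property. Whenever $0\le\tau'<\tau$ and $M>0$,
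there is a global solution $w$ with $w(0)\in X$ such that
\begin{gather}
\|w(t)\|_\infty\le K|t-\tau|^{-\beta}\quad\hbox{for all }t\ge0,\ t\ne\tau,\label{thin}\\
\|w(t)\|_\infty>M\quad\hbox{for some }t\in(\tau',\tau).\label{tall}
\end{gather}

With $b$ and $h$ as in \eqref{profile}, the function
$$B(x,t):=\big(b(\tau-t)\big)^{-\beta}h\Big(\frac{|x|}{\sqrt{b(\tau-t)}}\Big),\qquad 0\le t<\tau,$$
solves $\cP B=0$, and $B(0)\in X$. As $t\to\tau$, we have $B(0,t)\to\infty$ and $B(x,t)\to\ell|x|^{-2\beta}$ for $x\ne0$.
For $\eps>0$ put
$$\Phi(\xi):=\xi(1+\eps\xi^{p-1})^{-\beta},\qquad \xi\ge0,$$
and let $w$ be the solution with $w(0)=\Phi(B(0))\in X$.
As $\eps\to0$, $w(0)\to B(0)$ uniformly. Hence, by (b), \eqref{tall} holds for small $\eps$.
We now show that, for every $\eps>0$, $w$ is global and satisfies \eqref{thin}.

We have $\Phi'(\xi)=(1+\eps\xi^{p-1})^{-p\beta}$. So $\Phi$ is increasing and concave, and $\xi^p\Phi'(\xi)=\Phi^p(\xi)$.
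Consequently,
$$\cP(\Phi(B))=-\Phi''(B)|\nabla B|^2\ge0.$$
Since $\Phi\le\eps^{-\beta}$, (c) shows that $w$ exists beyond $\tau$ and that
\begin{equation}\label{before}
w\le\Phi(B)\le B\le b^{-\beta}\|h\|_\infty(\tau-t)^{-\beta},\qquad 0\le t<\tau.
\end{equation}

For $t\ge\tau$, put $\mu:=(\ell^{p-1}+\gamma)/2$, $c:=(\gamma-\mu)/\beta>0$ and
$$Z:=(\mu/\rho)^\beta,\qquad\hbox{where }\ \rho:=|x|^2+\mu\eps+c(t-\tau).$$
Letting $t\to\tau$ in $w\le\Phi(B)$ and using $\ell<\mu^\beta$, we obtain $w(x,\tau)\le\Phi(\mu^\beta|x|^{-2\beta})=Z(x,\tau)$ for $x\ne0$.
By continuity, $w(\tau)\le Z(\tau)$ in $\R^n$. Furthermore, since $|x|^2\le\rho$ and $2n\beta-4\beta(\beta+1)=\gamma$,
$$\cP Z=\frac Z\rho\Big(-\beta c+2n\beta-4\beta(\beta+1)\frac{|x|^2}\rho-\mu\Big)\ge\frac Z\rho(\gamma-\beta c-\mu)=0.$$
By (c), $w$ is global and $w\le Z\le(\mu/c)^\beta(t-\tau)^{-\beta}$ for $t>\tau$.
Together with \eqref{before}, this gives \eqref{thin} with $K:=\max\big(b^{-\beta}\|h\|_\infty,(\mu/c)^\beta\big)$.

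\medskip
{\bf Step 4.} {\it Superposition of two solutions.}
Let $T\in(0,\infty)$ and $\delta\in(0,1]$. Let $z,w$ be solutions with initial data in $X$ and existence times greater than $T$.
We claim that there are a translate $\tilde w(x,t)=w(x-y,t)$ and a solution $\hat z$, again with initial data in $X$ and
existence time greater than $T$, such that
\begin{equation}\label{glue}
\max(z,\tilde w)\le\hat z\le\max(z,\tilde w)+\delta\quad\hbox{in }Q:=\R^n\times[0,T).
\end{equation}

Set
$$L:=p\Big(1+\sup_Qz+\sup_Qw\Big)^{p-1},\qquad \eta(t):=\frac\delta2e^{2L(t-T)}.$$
Since $z,w\in C([0,T],X)$, there is $R>0$ such that $z,w\le\eta(0)$ for $|x|\ge R$ and $t\in[0,T]$.
Take $|y|=2R$. Then $\min(z,\tilde w)\le\eta$ in $Q$. Writing $m:=\max(z,\tilde w)$, we thus have
$$Y:=z+\tilde w+\eta\le m+2\eta\le m+\delta,$$
and the mean value theorem gives
$$Y^p\le m^p+2L\eta\le z^p+\tilde w^p+\eta'=Y_t-\Delta Y.$$
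Let $\hat z$ be the solution with initial data $m(0)\in X$. By (c), it exists beyond $T$ and $\hat z\le Y$ in $Q$.
By (b), $\hat z\ge m$. This proves \eqref{glue}.

\medskip
{\bf Step 5.} {\it Construction of the solution and conclusion.}
Put $d_k:=(2K/N_k)^{p-1}$ and define $t_0<\tau_1<t_2<\tau_2<t_4<\dots$ by
$$t_0:=0,\qquad \tau_1:=d_1,\qquad t_{2k}:=\tau_k+d_k,\qquad \tau_{k+1}:=t_{2k}+d_k\qquad(k\ge1).$$
These times do not depend on $\{M_k\}$, and by \eqref{sumN} they converge to some $T<\infty$.
Let $w_k$ be given by Step~3 with $\tau'=t_{2k-2}$, $\tau=\tau_k$ and $M=M_k+1$, and set
$$W(t):=\sup_{j\ge1}\|w_j(t)\|_\infty .$$
For each $S<T$, $W$ is bounded on $[0,S]$. Indeed, every $w_j$ is bounded there, and \eqref{thin} gives a common bound for
all $j$ with $\tau_j\ge(S+T)/2$. Also, since $|t_{2k}-\tau_j|\ge d_k$ for all $j,k\ge1$, \eqref{thin} yields
\begin{equation}\label{low}
W(t_{2k})\le Kd_k^{-\beta}=N_k/2.
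\end{equation}

Let $\delta:=\min(1,N_1)/4$ and $z_1:=\tilde w_1:=w_1$. Applying Step~4 successively for $k=2,3,\dots$, we obtain translates $\tilde w_k$ of $w_k$
and solutions $z_k$ such that
$$\max(z_{k-1},\tilde w_k)\le z_k\le\max(z_{k-1},\tilde w_k)+2^{-k}\delta\quad\hbox{in }Q.$$
The sequence $\{z_k\}$ is nondecreasing and, adding up the errors, we get
$$\max_{j\le k}\tilde w_j\le z_k\le\max_{j\le k}\tilde w_j+\delta\quad\hbox{in }Q.$$
Hence $u:=\lim_kz_k$ is bounded on $\R^n\times[0,S]$ for each $S<T$. By monotone convergence, it satisfies \eqref{mild}
with $u_0:=u(0)\in L^\infty(\R^n)$. By (a), we have $T(u_0)\ge T$, $u$ is the solution of \eqref{eq} on $[0,T)$, and
\begin{equation}\label{UW}
W(t)\le U(t)\le W(t)+\delta,\qquad 0<t<T.
\end{equation}

By \eqref{low} and \eqref{UW}, $U(t_{2k})<N_k$. By \eqref{tall} and \eqref{UW}, $U$ exceeds $M_k+1$ somewhere in $(t_{2k-2},t_{2k})$.
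As $U$ is continuous, there is $t_{2k-1}\in(t_{2k-2},t_{2k})$ with $U(t_{2k-1})=M_k+\frac12$.
This gives \eqref{osc}. Finally, $M_k\to\infty$ and $t_k\to T$, so that $T(u_0)=T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $N_k=2^k$. Since $T$ and $t_{2k}$ are then fixed, we may apply Theorem~\ref{thm} with $M_k:=N_k+\phi\big((T-t_{2k})^{-\beta}\big)$.
It gives $U(t_{2k-1})>M_k>\phi\big((T-t_{2k-1})^{-\beta}\big)$.
\end{proof}

\begin{remark}\label{remHeights}
{\bf (Exact heights and type I blow-up)}
Let $\{M_k\}$ be increasing. In Step~3 we have $w\le\eps^{-\beta}$ for all times. The maximum of $w$ over $\R^n\times[0,T]$ is continuous
in $\eps$ by (b), and it tends to $\infty$ as $\eps\to0$. In Step~5 we may therefore choose $w_k$ so that this maximum equals $M_k+\frac12$.
By \eqref{thin}, it is attained at a time $t_{2k-1}\in(\tau_k-d_k,\tau_k+d_k)\subset(t_{2k-2},t_{2k})$.
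For $j>k$ we have $w_j\le N_k/2$ up to time $t_{2k}$. Hence \eqref{UW} gives \eqref{osc} together with
$$U(t)<M_k+1\quad\hbox{for all }t\in(0,t_{2k}].$$
In particular, if $N_k=2^k$ and $M_k=2N_k$, then $T-t\le Cd_k$ and $U(t)\le Cd_k^{-\beta}$ on $(t_{2k-2},t_{2k}]$, with $C$ independent of $k$.
Thus $(T-t)^\beta U(t)$ is bounded, and we also obtain oscillatory blow-up of type~I, as in \cite[Remark~4.1]{QS26}. \qed
\end{remark}

\end{document}
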